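# A short proof of the van Neerven–Portal bound for the Ornstein–Uhlenbeck semigroup in complex time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Neerven and Portal proved a criterion, with an explicit norm bound, for the Weyl operator $\exp(-s(P^2+Q^2))$ to map $L^p(\gamma_\alpha)$ into $L^q(\gamma_\beta)$. We observe that, in suitable variables, the modulus of the kernel is a weighted geometric mean of the heat kernel and its reflection. Their main hypothesis says exactly that the two weights are nonnegative. The theorem, with its boundary case and its constant, then follows from the arithmetic–geometric mean inequality and one use of Hölder's inequality. We also identify the best constant and correct the statement for $p>q$.

## 1. The theorem and earlier work

Let $\gamma_\tau$ be the measure on $\mathbb R^d$ with density $(2\pi\tau)^{-d/2}e^{-|x|^2/2\tau}$. Norms written $\|\cdot\|_p$ refer to Lebesgue measure, and $p'$ is the exponent conjugate to $p$.

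For $\operatorname{Re}s>0$ let $a_s(x,\xi)=e^{-s(|x|^2+|\xi|^2)}$. The operator denoted $\exp(-s(P^2+Q^2))$ in [NP] is the Weyl quantisation of $a_s$, conjugated by the map $f\mapsto e^{-|x|^2/2}f(\sqrt2x)$. We call it $W_s$. Written out, the definition is

$$
W_sf(y)=\frac1{(2\sqrt2\,\pi)^{d}}\iint a_s\Big(\frac{x+y}{2\sqrt2},\xi\Big)\,e^{i\xi\cdot(y-x)/\sqrt2}\,e^{(|y|^2-|x|^2)/4}f(x)\,d\xi\,dx. \tag{1}
$$

It is related to the Ornstein–Uhlenbeck operator $L=-\Delta+x\cdot\nabla$ by $e^{-zL}=(1+s)^dW_s$, where $s=\tanh(z/2)$. Our proofs do not use this identity.

Fix $p,q\in[1,\infty)$ and $\alpha,\beta>0$, and put

$$
r_\pm=\tfrac12\operatorname{Re}\Big(\frac1s\pm s\Big),\qquad A=1-\frac2{\alpha p}+r_+,\qquad B=\frac2{\beta q}-1+r_+,\qquad \frac1r=1-\frac1p+\frac1q .
$$

Write $\|W_s\|$ for the norm from $L^p(\gamma_\alpha)$ to $L^q(\gamma_\beta)$.

**Theorem.** *Assume $A>0$ and $B>0$.*

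**(a)** *If $p\le q$ and $r_-^2\le AB$, then*

$$
\|W_s\|\le r^{-d/2r}N,\qquad\text{where}\quad N=\frac{(\alpha A/2)^{d/2p}}{(2|s|A)^{d/2}\,(\beta B/2)^{d/2q}} .
$$

**(b)** *If $p>q$ and $r_-^2<AB$, then $W_s$ is bounded.*

**(c)** *In all other cases $W_s$ is unbounded.*

Parts (a) and (b) are the main theorem of [NP] (Theorem 1.1 and its quantitative form, Theorem 4.2, in the arXiv version). The constant is the same as theirs, since

$$
r^{-d/2r}N=\frac1{(2r|s|)^{d/2}}\,\frac{(\alpha r/2)^{d/2p}(\beta r/2)^{-d/2q}}{A^{\frac d2(1-\frac1p)}B^{\frac d{2q}}}.
$$

The statement in [NP] does not assume $p\le q$, but its proof does, by taking $r\ge1$. Part (c) shows that the statement is false when $p>q$ and $r_-^2=AB$. The explicit bound also fails in general for $p>q$ (see §3). So these two restrictions in our statement are necessary.

### Earlier results and proofs

For $\alpha=\beta=1$, the real-time result is due to Nelson [N], and the complex-time result to Weissler [W2] and Epperson [E]. These authors also prove contractivity. Weissler [W1] related the real-time semigroup to the heat semigroup by an explicit formula. Bakry, Bolley and Gentil [BBG] obtained real-time bounds with different variances. Lieb [L] studied the extremisers of general Gaussian kernels.

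The only proof I know of (a) in the stated generality is that of [NP]. It first proves a weighted Schur test, using duality and the Riesz–Thorin theorem. It then evaluates two suprema of weighted Gaussian integrals. As [NP] remark, a direct Hölder estimate handles $r_-^2<AB$, but it loses both the boundary case and the constant.

Harris [H] later gave a shorter argument for $p=q$, $\alpha=\beta=1$ and $r_-^2<AB$. He passes to Lebesgue measure and dominates the kernel by a single convolution kernel. His bound blows up at the boundary $r_-^2=AB$.

### What is new

Comparing with a Gaussian convolution on Lebesgue space is an idea I take from [W1] and [H]. The new step is to rescale the two variables separately, obtaining the exact factorisation (4) below, and then to dominate by an average of the heat kernel and its reflection. This covers all the parameters in (a) at once, including the boundary, with no loss in the constant.

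The proof needs no Schur test, interpolation, duality or case distinction. Once the kernel is known, the only integral evaluated is $\int e^{-\pi r|u|^2}du$. The same argument gives the best constant in (a), which [NP, Remark 4.3] leaves undetermined.

Section 2 contains the whole proof of the theorem of [NP]. Sections 3 and 4 are complements.

## 2. Proof of (a) and (b)

**Step 1: change variables.** The Fourier transform of a Gaussian is $\int e^{-s|\xi|^2+i\xi\cdot w}d\xi=(\pi/s)^{d/2}e^{-|w|^2/4s}$. So (1) reads

$$
W_sf(y)=(8\pi s)^{-d/2}\int\exp\Big(-\frac{|x-y|^2}{8s}-\frac{s|x+y|^2}{8}+\frac{|y|^2-|x|^2}{4}\Big)f(x)\,dx. \tag{2}
$$

Put

$$
u=\sqrt{\tfrac A{4\pi}}\;x,\qquad v=\sqrt{\tfrac B{4\pi}}\;y,\qquad g(u)=e^{-|x|^2/2\alpha p}f(x),\qquad G(v)=e^{-|y|^2/2\beta q}\,W_sf(y).
$$

Then

$$
\|g\|_p=(\alpha A/2)^{d/2p}\|f\|_{L^p(\gamma_\alpha)},\qquad \|G\|_q=(\beta B/2)^{d/2q}\|W_sf\|_{L^q(\gamma_\beta)}. \tag{3}
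$$

Writing (2) in terms of $g$ and $G$ adds $\frac{|x|^2}{2\alpha p}-\frac{|y|^2}{2\beta q}$ to the exponent. With $\rho=r_-/\sqrt{AB}$ and $\theta=(1+\rho)/2$, the real part of the exponent becomes

$$
\begin{aligned}
-\tfrac14\big(A|x|^2-2r_-\,x\cdot y+B|y|^2\big)
&=-\pi\big(|u|^2-2\rho\,u\cdot v+|v|^2\big)\\
&=-\pi\theta|v-u|^2-\pi(1-\theta)|v+u|^2 .
\end{aligned}
$$

Let $h(u)=e^{-\pi|u|^2}$. Since $dx=(4\pi/A)^{d/2}du$, we have

$$
G(v)=(2sA)^{-d/2}\int k(v,u)g(u)\,du,\qquad |k(v,u)|=h(v-u)^{\theta}\,h(v+u)^{1-\theta}. \tag{4}
$$

As $|k(v,\cdot)|$ is a Gaussian, the integral converges absolutely for every $g\in L^p$.

**Step 2: replace the geometric mean by the arithmetic mean.** The hypothesis $r_-^2\le AB$ says precisely that $0\le\theta\le1$. Hence $|k(v,u)|\le\theta h(v-u)+(1-\theta)h(v+u)$, and so

$$
|G(v)|\le(2|s|A)^{-d/2}\Big[\theta\,(h*|g|)(v)+(1-\theta)\,(h*|g|)(-v)\Big].
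$$

Reflection preserves the $L^q$ norm. Therefore

$$
\|G\|_q\le(2|s|A)^{-d/2}\,\big\|h*|g|\big\|_q . \tag{5}
$$

**Step 3: estimate the convolution.** For $p\le q$, Young's inequality gives

$$
\big\|h*|g|\big\|_q\le\|h\|_r\|g\|_p=r^{-d/2r}\|g\|_p. \tag{6}
$$

For completeness, here is its standard proof. Let $\varphi,\psi\ge0$ with $\|\varphi\|_r=\|\psi\|_p=1$. Apply Hölder's inequality in $u$ to

$$
\varphi(v-u)\psi(u)=\big[\varphi(v-u)^r\psi(u)^p\big]^{\frac1q}\,\big[\varphi(v-u)^r\big]^{1-\frac1p}\,\big[\psi(u)^p\big]^{\frac1p-\frac1q}.
$$

The three outer exponents are nonnegative and sum to $1$. This gives $(\varphi*\psi)^q\le\varphi^r*\psi^p$, and the right side has integral $1$.

Now (3), (5) and (6) give $\|W_s\|\le r^{-d/2r}N$. This proves (a).

For (b), we have $\varepsilon=1-|\rho|>0$. Since $2|u\cdot v|\le|u|^2+|v|^2$, we get $|k(v,u)|\le h(v)^\varepsilon h(u)^\varepsilon$. Hölder's inequality then gives $\|W_s\|\le N\|h^\varepsilon\|_q\|h^\varepsilon\|_{p'}<\infty$. ∎

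## 3. The range cannot be enlarged

**Proof of (c).** The remaining cases are $|\rho|>1$, and $|\rho|=1$ with $p>q$. For each $v$, the integral in (4) is a continuous functional of $g\in L^p$. So any bounded extension of $W_s$ from test functions is still given by (4).

Put $\lambda=(s^{-1}-s)/(2r_-)$, so that $\operatorname{Re}\lambda=1$. The mixed term in the exponent of (2) is $\frac14(s^{-1}-s)\,x\cdot y=2\pi\lambda\rho\,u\cdot v$. By Step 1, the coefficients of $|u|^2$ and $|v|^2$ in the exponent of $k$ both have real part $-\pi$. Hence there are real numbers $a,b$ with

$$
k(v,u)=e^{ia|u|^2+ib|v|^2}\,e^{\pi(\rho^2-1)|v|^2}\,e^{-\pi\lambda|u-\rho v|^2}.
$$

Take $g(u)=e^{-ia|u|^2}\mathbf 1_{\{|u|\le2|\rho|R\}}$. For $|v|\le R$,

$$
\Big|\int_{|u|\le2|\rho|R}e^{-\pi\lambda|u-\rho v|^2}du-\lambda^{-d/2}\Big|\le\int_{|w|\ge R}h(w)\,dw,
$$

and the right side tends to $0$ as $R\to\infty$. So there is $c>0$ such that, for all large $R$,

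$$
|G(v)|\ge c\,e^{\pi(\rho^2-1)|v|^2}\qquad(|v|\le R).
$$

The norm $\|g\|_p$ is a constant times $R^{d/p}$. If $|\rho|>1$, then $\|G\|_q$ grows faster than every power of $R$. If $|\rho|=1$, it grows at least like $R^{d/q}$, and $d/q>d/p$. In both cases $\|G\|_q/\|g\|_p\to\infty$. ∎

The second case is an instance of the familiar principle that a nonzero convolution operator cannot lower the Lebesgue exponent [Hö].

**Example.** For any $p,q$, the choice

$$
s=\tfrac12,\qquad \alpha p=\tfrac43,\qquad \beta q=4 \tag{7}
$$

gives $A=B=r_-=\frac34$. The hypotheses printed in [NP] hold, but $W_s$ is unbounded if $p>q$.

Nor does the explicit bound of (a) hold throughout case (b). Keep $s$ and $\alpha$ as in (7) and let $\beta q\uparrow4$. Then $r_-^2<AB$ and $N$ stays bounded. If the bound held, Fatou's lemma would make $W_s$ bounded at (7), contradicting (c).

## 4. The best constant

Let $p\le q$, and let $\kappa_{p,q}$ be the norm of $g\mapsto h*g$ from $L^p(\mathbb R^d)$ to $L^q(\mathbb R^d)$.

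**Corollary.** *Under the hypotheses of (a), $\|W_s\|\le\kappa_{p,q}N$. Equality holds whenever $s$ is real and $r_-^2=AB$. Thus $\kappa_{p,q}$ is the smallest number independent of $s,\alpha,\beta$ that can replace $r^{-d/2r}$ in (a).*

*Proof.* The inequality follows from (3) and (5). If $s$ is real, then $k>0$. If also $\rho=\pm1$, then (4) says that $G(v)=(2sA)^{-d/2}(h*g)(\pm v)$, which gives equality. By (7), such parameters exist for all $p,q$. ∎

In particular, part (a) contains inequality (6) as a special case. So the one analytic estimate in our proof of (a) is one that every proof must establish.

The value of $\kappa_{p,q}$ is classical. For $1<m<\infty$ put $C_m=\big(m^{1/m}/(m')^{1/m'}\big)^{1/2}$. For $1<p<q<\infty$, the sharp Young inequality of Beckner [B] and Brascamp–Lieb [BL] states that

$$
\|\varphi*\psi\|_q\le(C_pC_r/C_q)^d\,\|\varphi\|_r\|\psi\|_p,
$$

with equality for $\varphi=e^{-tr'|u|^2}$ and $\psi=e^{-tp'|u|^2}$, $t>0$. Taking $t=\pi/r'$ gives

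$$
\kappa_{p,q}=(C_pC_r/C_q)^d\,r^{-d/2r}\qquad(1<p<q<\infty).
$$

This evaluation is the only place where the sharp inequality is used.

For $p=1$ or $p=q$, we have $\kappa_{p,q}=\|h\|_r=r^{-d/2r}$, as one sees by testing on approximate identities or on indicators of large balls, respectively. In those two cases the constant of [NP] is already optimal.
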